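\documentclass[10pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\E}{\mathbb{E}}

\title{Triangles in regular graphs via one random ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chen, Gong, Lu, Tu and Yuan recently found the largest number of triangles in a $k$-regular graph on $n$ vertices, together with all extremal graphs, for every odd $k$ and for a range of orders when $k$ is even. We give a short proof of their theorem that uses no induction. We order the vertices at random, keep those that precede all their neighbors, and compute two expectations. The extremal graphs can then be read off from the orderings by distance from an independent set. The method also gives a new proof of Chase's theorem on triangles in graphs of bounded degree.
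\end{abstract}

\section{Introduction}
How many triangles can a graph of given order have if no degree exceeds $k$? This question belongs to the generalized Tur\'an theory of Alon and Shikhelman~\cite{AS}. Gan, Loh and Sudakov~\cite{GLS} predicted that it is best to take as many disjoint copies of $K_{k+1}$ as possible and one clique on the remaining vertices. Chase~\cite{Chase} proved this, and Chao and Dong~\cite{CD} simplified his argument and extended it to larger cliques.

The leftover clique is unavailable when the graph has to be $k$-regular. Conjectures of Petingi and Rodr\'iguez~\cite{PR} and of Cambie, de Joannis de Verclos and Kang~\cite{CDK} predicted that all but one of the full cliques survive. The complementary problem was treated by Lo~\cite{Lo}, whose results on graphs of given minimum degree yield the bound below for $n\le4(k+1)$.

To state the theorem, write $\tau(G)$ for the number of triangles of $G$ and $\ov G$ for its complement. Let $\tau_k(n)$ be the largest value of $\tau$ on $k$-regular graphs of order $n$, and call the graphs attaining it \emph{extremal}. Throughout, $k\ge1$ and
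\[
m=k+1,\qquad n=qm+r\quad(0\le r<m),\qquad f(n,k)=\frac{nk(k-1)-r(m^2-r^2)}{6},
\]
where $q$ and $r$ are integers. The main theorem of Chen, Gong, Lu, Tu and Yuan~\cite[Theorem~1.1]{CGLTY} reads as follows.

\begin{theorem}\label{main}
Let $n\ge m$ and let $nk$ be even. Suppose that $k$ is odd, or $r$ is odd, or $3r\le2m$. Then $\tau_k(n)=f(n,k)$, and a graph is extremal if and only if
\begin{enumerate}
\item[$(i)$] $r=0$ and it is $qK_m$, or
\item[$(ii)$] $r>0$ and it is $(q-1)K_m\cup\ov H$ for some triangle-free $r$-regular graph $H$ of order $m+r$.
\end{enumerate}
\end{theorem}

The proofs in~\cite{Chase,CD,CGLTY} share one scheme. They compare two families of vertex tuples according to the subgraphs these induce, find a closed neighborhood that meets few triangles, delete it, and use induction and convexity. Deletion destroys regularity, so the proof in~\cite{CGLTY} must also classify the irregular graphs that are extremal for an auxiliary count.

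The proof given here needs none of these steps and relies on no outside result. A random ordering produces an independent set of mean size $q+r/m$. When this set has more than $q$ vertices, their closed neighborhoods must overlap, and each overlap consists of middle vertices of induced paths. With the right weights, the expected overlap counts these paths exactly. The argument is not confined to regular graphs, and a small change recovers Chase's bound.

\begin{theorem}[Chase~\cite{Chase}]\label{chase}
A graph of order $n$ and maximum degree at most $k$ has at most $q\binom m3+\binom r3$ triangles.
\end{theorem}

Several ingredients are known. The random set comes from the standard proof of the Caro--Wei bound~\cite{Caro,Wei}; see~\cite{ASp}. The probability that it contains a given pair underlies the variance computation of Angel, Campigotto and Laforest~\cite{ACL}, who also use the number of components as its least possible size. Summing codegrees over an independent set and truncating them at $m-r$ is, after complementation, a device of Lo~\cite{Lo}. The graphs in Lemma~\ref{existence} are taken from~\cite{CDK}; see also Caro and Tuza~\cite{CT}. To my knowledge, what is new is the weighting that combines these ingredients into a sharp bound, and the resulting treatment of equality. The further theorems of~\cite{CGLTY}, on the orders excluded from Theorem~\ref{main}, are not reproved here.

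Section~\ref{sec:prelim} fixes notation and records two elementary lemmas. Theorem~\ref{main} is proved in Section~\ref{sec:main}. Section~\ref{sec:chase}, which is not needed for Theorem~\ref{main}, contains the proof of Theorem~\ref{chase}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple. A vertex $x$ has degree $d(x)$ and closed neighborhood $N[x]$. A \emph{nonedge} is a pair of distinct nonadjacent vertices, and for a nonedge $xy$ we put $c(x,y)=|N[x]\cap N[y]|$. Let $\nu(G)$ count the induced paths on three vertices in $G$. Sorting these paths by their ends, and then counting pairs of edges that share a vertex, gives
\begin{equation}\label{paths}
\nu(G)=\sum_{\text{nonedges }xy}c(x,y)
\qquad\text{and}\qquad
2\nu(G)+6\tau(G)=\sum_x d(x)(d(x)-1).
\end{equation}

\begin{lemma}\label{truncate}
Let $j$ be an integer. If $c_1,\dots,c_p\in[0,m]$ have sum at least $jm-r$, then $\sum_i\min\{c_i,m-r\}\ge j(m-r)$.
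\end{lemma}
\begin{proof}
This is clear if at least $j$ of the $c_i$ exceed $m-r$. Otherwise, truncation lowers at most $j-1$ terms, each by at most $r$. The sum that remains is at least $jm-r-(j-1)r=j(m-r)$.
\end{proof}

The next lemma serves only to show that the bound is attained.

\begin{lemma}\label{existence}
Under the hypotheses of Theorem~\ref{main}, if $r>0$, then there is a triangle-free $r$-regular graph of order $h=m+r$.
\end{lemma}
\begin{proof}
If $k$ or $r$ is odd, then $h$ is even because $nk$ is even. Since $r<h/2$, we may take $r$ disjoint perfect matchings of $K_{h/2,h/2}$. Otherwise $r=2s$ is even and $3r\le2m$, so $h=5s+t$ with $t\ge0$.

If $t\ge s$, join two elements of $\mathbb Z_h$ when they differ by one of $\pm1,\pm3,\dots,\pm(r-1)$. A sum of three of these integers is odd and has absolute value less than $3r\le h$. It is therefore nonzero modulo $h$, so there is no triangle.

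If $t<s$, take disjoint independent sets $S_1,\dots,S_5$ of sizes $s+t,\,s,\,s-t,\,s,\,s+t$. Join $S_i$ completely to $S_{i+1}$ for $1\le i\le4$, and put $s$ disjoint perfect matchings between $S_5$ and $S_1$. This is a $2s$-regular subgraph of a blow-up of the $5$-cycle.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}
Let $G$ be a $k$-regular graph of order $n$, so that every closed neighborhood has $m$ vertices. By~\eqref{paths}, the inequality $\tau(G)\le f(n,k)$ is equivalent to
\begin{equation}\label{goal}
2\nu(G)\ge r(m^2-r^2),
\end{equation}
and the two have the same cases of equality.

Put $w(c)=c(2m-c)$. This function is strictly increasing on $[0,m]$, with $w(0)=0$ and $w(m-r)=m^2-r^2$. Define the \emph{weight} of an independent set $J$ by
\[
W(J)=\sum_{\{x,y\}\subseteq J}w\bigl(c(x,y)\bigr),
\]
where the sum is over unordered pairs of distinct vertices.

\begin{lemma}\label{weight}
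Every independent set $J$ satisfies $W(J)\ge(|J|-q)(m^2-r^2)$.
\end{lemma}
\begin{proof}
Let $j=|J|-q$. The sets $N[x]$ with $x\in J$ cover at most $n$ vertices, so the Bonferroni inequality gives
\[
\sum_{\{x,y\}\subseteq J}c(x,y)\ge|J|m-n=jm-r.
\]
Moreover, $w(c)\ge(m+r)\min\{c,m-r\}$ on $[0,m]$. Indeed, $2m-c\ge m+r$ when $c\le m-r$, and $w(c)\ge w(m-r)$ otherwise. Now apply Lemma~\ref{truncate}.
\end{proof}

Order the vertices uniformly at random, and let $I$ be the set of vertices $x$ that come first in $N[x]$. Two adjacent vertices cannot both do so, and hence $I$ is independent.

\begin{lemma}\label{expect}
We have $\E|I|=n/m$ and $\E W(I)=2\nu(G)/m$.
\end{lemma}
\begin{proof}
Each vertex belongs to $I$ with probability $1/m$, which gives the first equation.

Let $xy$ be a nonedge and put $c=c(x,y)$. If $x,y\in I$, then the first of the $2m-c$ vertices of $N[x]\cup N[y]$ is $x$ or $y$. It is $x$ with probability $1/(2m-c)$. Conditional on this event, $x\in I$, and the order on $N[y]$ is still uniform because $x\notin N[y]$; so $y\in I$ with probability $1/m$. By symmetry,
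\[
\Pr(x,y\in I)=\frac{2}{m(2m-c)}.
\]
Thus the nonedge $xy$ contributes exactly $2c/m$ to $\E W(I)$. Summing and using~\eqref{paths} gives the second equation.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
\emph{The bound.} Apply Lemma~\ref{weight} to $I$ and take expectations. By Lemma~\ref{expect},
\[
\frac{2\nu(G)}m\ge\Bigl(\frac nm-q\Bigr)(m^2-r^2)=\frac rm\,(m^2-r^2),
\]
which is~\eqref{goal}.

\smallskip
\emph{Equality.} Suppose that equality holds in~\eqref{goal}. Then Lemma~\ref{weight} is tight for every possible value of $I$. Every independent set $J$ that meets all components of $G$ is such a value: if the vertices are listed in order of distance from $J$, then the vertices of $J$ precede their neighbors, while every other vertex has an earlier neighbor. Hence all such sets satisfy
\begin{equation}\label{tight}
W(J)=(|J|-q)(m^2-r^2).
\end{equation}

First let $J$ consist of one vertex from each component. Then $W(J)=0$, so $G$ has exactly $q$ components. Each has at least $m$ vertices, and therefore at most $m+r$. If $r=0$, this gives $G\cong qK_m$.

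If $r>0$, some component $D$ is not complete. Take any nonedge $xy$ of $D$, and let $J$ consist of $x$, $y$ and one vertex from each other component. Now~\eqref{tight} reads $w(c(x,y))=m^2-r^2$, so $c(x,y)=m-r$ and $|N[x]\cup N[y]|=m+r$. It follows that $D$ has exactly $m+r$ vertices, that the other components are copies of $K_m$, and that $N[x]\cup N[y]=V(D)$. The last equation holds for every nonedge of $D$, so the $r$-regular graph $\ov D$ has no triangle. Thus $G$ is as in $(ii)$.

\smallskip
\emph{Sharpness.} The graph in $(i)$ is $k$-regular and has $\nu=0$. A graph in $(ii)$ is also $k$-regular, and only the $r(m+r)/2$ edges $xy$ of $H$ can contribute to the first sum in~\eqref{paths}. As $H$ is triangle-free, each of them has $N[x]\cup N[y]=V(H)$, and so $c(x,y)=m-r$. Hence $2\nu=r(m+r)(m-r)$. All the listed graphs therefore have $f(n,k)$ triangles, and by Lemma~\ref{existence} the list is not empty.
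\end{proof}

\section{Proof of Theorem~\ref{chase}}\label{sec:chase}
\begin{proof}[\textbf{Proof of Theorem~\ref{chase}}]
Let $G$ have order $n$ and maximum degree at most $k$. If $r=0$, the bound follows from~\eqref{paths}, so assume that $r\ge1$. For each vertex $x$, add $a(x)=k-d(x)$ new elements to $N[x]$, using different elements for different vertices. Order the vertices and the new elements together at random, and let $I$ consist of the vertices that come first in their enlarged neighborhoods. The set $I$ is independent. The enlarged neighborhoods have size $m$ and the same pairwise intersections as before, so the proof of Lemma~\ref{expect} applies unchanged.

Let $j=|I|-q$. The Bonferroni inequality for the original neighborhoods gives
\[
\sum_{x\in I}a(x)+\sum_{\{x,y\}\subseteq I}c(x,y)\ge jm-r,
\]
and every term lies in $\{0,\dots,k\}$. On this set the function $u(c)=c(2m-3-c)$ is nondecreasing, since $u(c+1)-u(c)=2(k-1-c)$. As $m-r\le k$, we get $w(c)\ge u(c)\ge(m+r-3)\min\{c,m-r\}$ there. Since $m+r\ge3$, Lemma~\ref{truncate} yields
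\[
\sum_{x\in I}u(a(x))+W(I)\ge(|I|-q)(m-r)(m+r-3).
\]
Taking expectations and multiplying by $m$, we obtain
\[
\sum_{x\in V(G)}u(a(x))+2\nu(G)\ge r(m-r)(m+r-3).
\]
Finally, $u(a(x))=k(k-1)-d(x)(d(x)-1)$, so by~\eqref{paths} the left side equals $nk(k-1)-6\tau(G)$. Therefore
\[
6\tau(G)\le nk(k-1)-r(m-r)(m+r-3)=qm(m-1)(m-2)+r(r-1)(r-2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.
\bibitem{ASp} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{ACL} E. Angel, R. Campigotto and C. Laforest, A new lower bound on the independence number of graphs, \emph{Discrete Appl. Math.} 161 (2013), 847--852.
\bibitem{CDK} S. Cambie, R. de Joannis de Verclos and R. J. Kang, Regular Tur\'an numbers and some Gan--Loh--Sudakov-type problems, arXiv:1911.08452.
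\bibitem{Caro} Y. Caro, New results on the independence number, Technical report, Tel Aviv University, 1979.
\bibitem{CT} Y. Caro and Zs. Tuza, Regular Tur\'an numbers, arXiv:1911.00109.
\bibitem{CD} T.-W. Chao and Z. Dong, A simple proof of the Gan--Loh--Sudakov conjecture, arXiv:2201.05181.
\bibitem{Chase} Z. Chase, The maximum number of triangles in a graph of given maximum degree, arXiv:1912.01600.
\bibitem{CGLTY} Y.-H. Chen, S.-C. Gong, C. Lu, Z. Tu and L.-T. Yuan, The maximum number of triangles in regular graphs, arXiv:2610.39461.
\bibitem{GLS} W. Gan, P.-S. Loh and B. Sudakov, Maximizing the number of independent sets of a fixed size, \emph{Combin. Probab. Comput.} 24 (2015), 521--527.
\bibitem{Lo} A. Lo, Cliques in graphs with bounded minimum degree, arXiv:1009.5296.
\bibitem{PR} L. Petingi and J. Rodr\'iguez, A new technique for the characterization of graphs with a maximum number of spanning trees, \emph{Discrete Math.} 244 (2002), 351--373.
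\bibitem{Wei} V. K. Wei, A lower bound on the stability number of a simple graph, Technical memorandum, Bell Laboratories, 1981.
\end{thebibliography}
\end{document}
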